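\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\overline\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\hh}{\mathbf h}
\newcommand{\dd}{\mathbf d}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\GG}{\mathbf G}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Th}{\operatorname{Th}}
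\newcommand{\gr}{\operatorname{gr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pf}{\noindent{\bf Proof}. }

\title{Hodge correlators and the mixed Hodge homotopy type\\ of an algebraic variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}

Let $X$ be a compact K\"ahler manifold with a base point. Goncharov \cite{G2} assigned to it certain integrals indexed by plane trivalent trees, the {\it Hodge correlators}. He proved that they give a functorial homology class, and used this class to put a real mixed Hodge structure (MHS) on the homotopy type of $X$. He expected it to be the MHS of Morgan \cite{M} and Hain \cite{H}, and proved this for the pronilpotent fundamental group of a projective $X$. He also announced an extension to non-compact smooth varieties, and asked for a direct relation to iterated integrals. Non-compact curves are treated in \cite{G1}, and local systems on projective manifolds in \cite{G3}.

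\vskip 2mm
We define Hodge correlators for {\it every} complex algebraic variety, smooth or singular, compact or not. We prove that they describe the standard real MHS on the {\it whole} homotopy type, and that they form a complete set of invariants of this MHS. For a compact K\"ahler manifold we identify them with Goncharov's correlators, which confirms his expectation. We also give a formula relating them to iterated integrals.

The obstacle for an open variety $X-D$ is that logarithmic forms violate the $\partial\db$-lemma, while currents on the strata of $D$ satisfy it but cannot be multiplied. We build a commutative algebra which satisfies the lemma by adjoining the $\delta$-currents of the components of $D$ as formal variables. We then show that the products which have no meaning as currents cancel in the sum over trees.

\vskip 2mm
The closest earlier work is due to Pridham \cite{P}. Replacing $d^c$ by $d^c+xd$ in the proof of formality, he described the real MHS on the homotopy type of a compact K\"ahler manifold by a derivation, and computed it through the Green operator of the metric. For that case and that Green operator, Theorem \ref{main}(ii) below should be regarded as a form of his result, and we use the same family of operators. He also treated simplicial compact K\"ahler manifolds. For open varieties he obtained such a derivation from an abstract existence theorem; here it is given by a sum over trees. Other sources are indicated where they are used.

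\subsection{The Hodge Galois group and the twistor line}\label{tw}

Algebras are graded commutative and need not have a unit. Degrees are cohomological, and the Koszul sign rule is in force. A {\it real Hodge structure} is a complex space $V=\oplus V^{p,q}$ with an antilinear involution exchanging $V^{p,q}$ and $V^{q,p}$. We call $(p,q)$ the type and $p+q$ the weight. Let $\Omega_t=\C[t,dt]$, with the differential $d_t$ and the antilinear involution $\overline t=1-t$.

Let $N_{p,q}$, $p,q\geq1$, be operators of type $(-p,-q)$ on a finite dimensional $V$, with $\overline N_{p,q}=-N_{q,p}$. Set
\begin{equation}\label{Nt}
N(t)=\sum_{p,q\geq 1}t^{p-1}(1-t)^{q-1}N_{p,q},\qquad
V^N=\{v\in V[t]\ :\ v'+N(t)v=0\}.
\end{equation}
The space $V^N$ is stable under the involution. Filter it by the weight, and put $F^p=\{v: v(0)\in\oplus_{p'\geq p}V^{p',*}\}$. This is the twistor connection construction of \cite{G1}; see also \cite{K}.

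The functor $(V,N)\mapsto V^N$ is a tensor equivalence onto the category of real MHS, and $\gr^WV^N=V$. Indeed, let $\Hol: v(0)\mapsto v(1)$ be the holonomy. Its component of type $(-p,-q)$ is
\begin{equation}\label{hol}
-\frac{(p-1)!\,(q-1)!}{(p+q-1)!}\,N_{p,q}+\bigl(\text{a polynomial in the $N_{p',q'}$ with $p'<p$, $q'<q$}\bigr).
\end{equation}
So giving $N$ amounts to giving an operator $\Hol$ such that $\Hol-1$ lowers both gradings and $\overline{\Hol}=\Hol^{-1}$. This is Deligne's description of real MHS \cite{D2}. Thus the $N_{p,q}$ generate the Lie algebra of the unipotent radical of the Hodge Galois group. We use the same notation for unions of finite dimensional objects.

\paragraph{Diagrams.} A {\it diagram} consists of DG algebras $\cK_\R$ over $\R$ and $\cK',\cK_F$ over $\C$ with filtrations $W$, a filtration $F$ on $\cK_F$, and filtered quasiisomorphisms $\cK_\R\otimes\C\leftarrow\cK'\to\cK_F$. Diagrams are {\it equivalent} if they are joined by a chain of morphisms inducing quasiisomorphisms on all $W_m$ and $F^pW_m$. A DG algebra with a real structure and filtrations $W,F$ is a diagram with identity arrows.

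A pointed variety $(Y,a)$ has a standard diagram \cite{M,H,N}, recalled in Section \ref{sing}. We pass to augmentation ideals, and normalise $W$ so that it induces the weight filtration on cohomology. The equivalence class of this diagram is {\it the real MHS on the homotopy type}. The usual MHS on $\pi_1^{\rm nil}(Y,a)$, and on the homotopy groups of a simply connected $Y$, are obtained from it by the bar construction.

\subsection{Hodge correlators for a variety}

Let $Y$ be a complex algebraic variety, presented by a simplicial resolution with a normal crossing compactification. We also allow $Y=X-D$, where $X$ is compact K\"ahler and $D$ is a simple normal crossing divisor, possibly empty. In Section \ref{var} we assign to $(Y,a)$ an algebra $A$ with three differentials $\partial,\db,\gamma$, the first two satisfying the $\partial\db$-lemma. Its cohomology $E$ for $\partial+\db$ is a DG algebra with the differential $\gamma$. It is a multiplicative form of the first term of the weight spectral sequence, as in \cite{M,CG}. For a connected compact K\"ahler manifold, $\gamma=0$ and $E=H^{>0}(X)$.

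Let $(L,\delta)$ be the completed free Lie algebra on the dual of $E[1]$, with the differential dual to $\gamma$ and the product. Let $M$ be its Chevalley algebra, a free resolution of $E$. We choose a Green operator for $A$ and take a sum over rooted trees. The trivalent vertices carry the product, the bivalent ones carry $\gamma$, and the internal edges carry the Green operator or its derivatives. This gives derivations $N_{p,q}$ of $L$, and hence of $M$. Their matrix coefficients are the {\it Hodge correlators of $(Y,a)$}.

\begin{theorem}\label{main}
(i) The derivations $N_{p,q}$ commute with $\delta$. Their classes in $H^0(\Der L)$ do not depend on the choice of the Green operator. They are functorial up to homotopy.

(ii) The DG algebra $M^N$ is equivalent to the standard diagram of $(Y,a)$. So the Hodge correlators describe the real MHS of Morgan, Hain and Navarro Aznar on the homotopy type of $(Y,a)$.

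(iii) For a suitable Green operator the sum over trees takes values in currents on the closed strata of the compactification. Each Hodge correlator is then a finite sum of absolutely convergent integrals over these strata.
\end{theorem}

If $Y$ is compact, one can use the Green operators of K\"ahler metrics. Otherwise the Green operator in (iii) is a solution operator for the $\partial\db$-equation on currents with logarithmic singularities. We do not claim that it comes from a metric.

\paragraph{Compact K\"ahler manifolds.} Let $X$ be a connected compact K\"ahler manifold of dimension $n$. Let $v\in L$ be the generator given by the fundamental class, and $L_\circ\subset L$ the subalgebra generated by $H_1(X),\dots,H_{2n-1}(X)$. A derivation is {\it special} if it preserves $L_\circ$ and kills $v$ and $S=\delta v$. Goncharov's correlator map ${\rm Cor}^*_{\mathcal H,a}$, defined on cyclic homology, is dual to the class of a special derivation $\GG^*$ of $L$. Let $\GG^*_{p,q}$ be its component of type $(-p,-q)$. Since curves are covered by \cite{G1}, we assume $n\geq2$.

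\begin{theorem}\label{gon}
In $H^0(\Der L)$ one has, with a sign depending only on $p+q$,
$$
[N_{p,q}]=\pm\,(p+q-1)\,(2\pi i)^{1-p-q}\,[\GG^*_{p,q}].
$$
Therefore, once the generators of the Hodge Galois group are normalised by these constants, the real MHS defined in {\rm\cite[Theorem-Construction 1.7]{G2}} is that of Morgan and Hain.
\end{theorem}

\subsection{Hodge correlators form a complete set of invariants}

\begin{theorem}\label{comp}
The standard diagrams of $(Y,a)$ and $(Y',a')$ are equivalent if and only if there is a real, type preserving quasiisomorphism $\phi:M\to M'$ such that $N'_{p,q}\phi$ is homotopic to $\phi N_{p,q}$, as a derivation along $\phi$, for all $p,q$.
\end{theorem}

\begin{corollary}\label{formal}
Let $X$ be a connected compact K\"ahler manifold of dimension at least two. The standard diagram of $(X,a)$ is equivalent to $H^{>0}(X)$, with its pure Hodge structures, if and only if ${\rm Cor}^*_{\mathcal H,a}=0$.
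\end{corollary}

This property is the pointed real version of the mixed Hodge formality of Magalh\~aes \cite{Ma}, who gave a sequence of successively defined obstructions to it. Corollary \ref{formal} decides it by one linear map.

\subsection{Hodge correlators and iterated integrals}

Let $Y=X-D$ be connected. The sum over trees also gives an $L$-valued form $\Theta_0$ on $Y$, a power series connection in the sense of Chen \cite{C} compatible with the Hodge filtration. Let $\widehat UL$ be the completed enveloping algebra. A real cycle $Z$ in the space of loops at $a$ gives a class
$$
I(Z)=\Bigl\langle 1+\int\Theta_0+\int\Theta_0\Theta_0+\dots,\ Z\Bigr\rangle\in H^*(\widehat UL,\delta).
$$

\begin{theorem}\label{iter}
One has $\overline{I(Z)}=\Hol\, I(Z)$, where $\Hol$ is the holonomy of $d_t+N(t)dt$ from $0$ to $1$.
\end{theorem}

By Chen's theorems the classes $I(Z)$ span a dense subspace in degree zero, and in all degrees if $Y$ is simply connected. There Theorem \ref{iter} and (\ref{hol}) express the action of the Hodge correlators through iterated integrals and their complex conjugates.

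\section{Hodge correlators for $\partial\db$-algebras}

\subsection{Green data}\label{green}

Consider a complex algebra $A=\oplus A^{p,q,r}$, where $p,q\geq0$ and $r\in\mathbb Z$, graded commutative for the degree $p+q+r$. Suppose it has pairwise anticommuting derivations $\partial,\db,\gamma$ of square zero and of tridegrees $(1,0,0)$, $(0,1,0)$, $(0,0,1)$. Suppose it has an antilinear multiplicative involution which exchanges $p$ with $q$ and $\partial$ with $\db$, and commutes with $\gamma$. Then
$$
E=({\rm Ker}\,\partial\cap{\rm Ker}\,\db)/{\rm Im}\,\partial\db
$$
is a DG algebra in real Hodge structures, with the differential $\gamma$.

\begin{definition}
A {\rm Green datum} consists of real maps $\iota:E\to A$ and $P:A\to E$ preserving the tridegree, and an operator $G$ of tridegree $(-1,-1,0)$ with $\overline G=-G$. We require that $\iota$ is a choice of representatives, and
\begin{equation}\label{geq}
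P\iota=1,\qquad P\partial=P\db=0,\qquad [\db,[\partial,G]]=1-\iota P.
\end{equation}
We call $A$ a {\rm $\partial\db$-algebra} if it admits a Green datum.
\end{definition}

The last equation is the operator form of the equation for a Green current in \cite{G2}; in the language of \cite{S}, $G$ is a pluripotential homotopy. A Green datum refers only to the bicomplex $(A,\partial,\db)$. No compatibility with $\gamma$ or the product is required. Green data pass to sums, to products, and to tensor products with a graded real vector space.

\vskip 2mm
{\bf Examples}. 1. Let $\Lambda$ be the exterior algebra on $\partial,\db$. A {\it free} bicomplex $\Lambda\otimes\Sigma$ has $E=0$. We put $G\db\partial f=f$ and $Gf=G\partial f=G\db f=0$ for $f\in\Sigma$.

2. The de Rham algebra $\cA(X)$ of a compact K\"ahler manifold, with $r=0$ and $\gamma=0$, has the Green datum given by harmonic forms, harmonic projection and $G=\partial^*\db^*\Box^{-2}$. Here $\Box$ is the $\db$-Laplacian, and $\Box^{-1}$ is zero on harmonic forms. Indeed, the K\"ahler identities give
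\begin{equation}\label{metric}
[\partial,G]=\db^*\Box^{-1},\qquad[\db,G]=-\partial^*\Box^{-1}.
\end{equation}

3. Let $A$ be unital, with a real augmentation $A\to\C$ respecting the tridegree and the differentials. A Green datum descends to $A/\C$, which is isomorphic to the augmentation ideal. We always give the ideal this datum.

\begin{lemma}\label{free}
Let $C\subset B$ be real bicomplexes in the quadrant $p,q\geq0$. If the inclusion is a $\db$-quasiisomorphism, then $C$ has a free real complement in $B$.
\end{lemma}

\pf The quotient $Q=B/C$ is acyclic for $\db$, and by conjugation for $\partial$. Choose a bigraded complement $\Sigma$ to ${\rm Ker}\,\partial\db$ in $Q$, stable under the involution. Then $\Lambda\otimes\Sigma$ embeds in $Q$. The cokernel $Q'$ is acyclic for both differentials, and $\partial\db=0$ on it. Suppose $Q'\neq0$. Take a non-zero homogeneous $x$ of the lowest degree, with the smallest $p$. Since $\partial\db x=0$, we have $\db x=\partial y$, where $y$ has the same degree and a smaller $p$. So $y=0$ and $\db x=0$, contradicting acyclicity. Thus $Q$ is free, and it remains to lift $\Sigma$ to $B$. \hfill$\Box$

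\vskip 2mm
Set $d=\partial+\db$, $\dd=d+d_t$, $d^c_t=(1-t)\partial-t\db$, and
$$
h_t=[d^c_t,G],\qquad \hh=h_t-dt\,G=[\partial,G]-[\dd,tG].
$$
Then $\hh$ is a real, odd, $\Omega_t$-linear operator on $\Omega_t\otimes A$. It strictly lowers $p+q$. By (\ref{geq}),
\begin{equation}\label{hom}
[\dd,\hh]=1-\iota P.
\end{equation}

\paragraph{The diagram of a $\partial\db$-algebra.} Let $A_m$ be the sum of the $A^{p,q,r}$ with $p+q=m$. We give $A$ the differential $d+\gamma$ and the filtrations
\begin{equation}\label{filt}
F^pA=\bigoplus_{p'\geq p}A^{p',*,*},\qquad W_mA=A_{<m}\oplus{\rm Ker}(d|A_m).
\end{equation}
Here $W$ is the d\'ecalage of the filtration $W'_m=\oplus_{r\geq-m}A^{*,*,r}$. Since $h_0=[\partial,G]$ preserves $p$, (\ref{hom}) shows that
\begin{equation}\label{strict}
H(F^pA,d)=F^pE\quad\text{for all }p.
\end{equation}

\subsection{The sum over trees}

Let $\cL$ be the cofree conilpotent Lie coalgebra on $E[1]$, and $L$ its dual. For a graded space $V$ write $V\ho L={\rm Hom}(\cL,V)$. If $V$ is an algebra, this is a Lie algebra. The projection to the cogenerators is the Casimir element $\nu\in E\ho L$, of degree one. All derivations of $L$ are assumed continuous. Such a derivation is determined by its value on $\nu$, which can be arbitrary. The differential of $L$ is given by $\delta\nu=-\gamma\nu-\frac12[\nu,\nu]$.

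Put $R(\Theta)=\gamma\Theta+\frac12[\Theta,\Theta]$. Consider the equations
\begin{equation}\label{rec}
\Theta=\iota\nu-\hh R(\Theta),\qquad \QQ\nu=-PR(\Theta)
\end{equation}
for an element $\Theta\in(\Omega_t\otimes A)\ho L$ and an $\Omega_t$-linear derivation $\QQ$ of $\Omega_t\ho L$, both of degree one. This is the usual homotopy transfer recursion \cite{C,KS}, performed over $\Omega_t$.

The operator $1+\hh\gamma$ is invertible, since $\hh\gamma$ lowers $p+q$. So (\ref{rec}) has a unique solution, by induction on the length of words, and this solution is real. Iterating (\ref{rec}) writes $\QQ\nu$ as a sum over rooted trees, with $\iota\nu$ at the leaves, $\hh$ on the internal edges and $P$ at the root. Only finitely many trees contribute to the value on a given element of $\cL$.

\begin{proposition}\label{MC}
One has $\QQ=\delta+dt\,N(t)$, with $N(t)$ of the form (\ref{Nt}). The $N_{p,q}$ are derivations of degree zero and type $(-p,-q)$. They commute with $\delta$, and $\overline N_{p,q}=-N_{q,p}$. Moreover,
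\begin{equation}\label{mc}
\bigl(\dd+\gamma+\delta+dt\,N(t)\bigr)\Theta+\tfrac12[\Theta,\Theta]=0.
\end{equation}
\end{proposition}

\pf Write $R=R(\Theta)$, $\nabla=\dd+\QQ$ and $\mathcal F=\nabla\Theta+R$. The derivation $\QQ$ anticommutes with $\hh$ and $\gamma$. By (\ref{hom}) and (\ref{rec}),
$$
\dd\Theta=-(1-\iota P)R+\hh\dd R,\qquad \QQ\Theta=-\iota PR+\hh\QQ R.
$$
So $\mathcal F=\hh\nabla R$. The Bianchi identity $(\gamma+\ad\Theta)R=0$ gives
$$
\nabla R=-(\gamma+\ad\Theta)\nabla\Theta=-(\gamma+\ad\Theta)\mathcal F.
$$
Hence $(1+\hh\gamma)\mathcal F=-\hh[\Theta,\mathcal F]$, and $\mathcal F=0$ by induction on the length. Therefore $\nabla R=0$. Applying $P$, we get $(d_t+\QQ)^2\nu=0$, so $(d_t+\QQ)^2=0$.

Let $\Theta_t$ and $R_t$ be the parts of $\Theta$ and $R$ without $dt$. The operator $d^c_t$ anticommutes with $h_t$. So
$$
d^c_t\Theta_t=h_td^c_tR_t=-h_t(\gamma+\ad\Theta_t)d^c_t\Theta_t .
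$$
The same induction gives $d^c_t\Theta_t=0$. Thus $d^c_tR_t=0$, and $\Theta_t=\iota\nu-d^c_tGR_t$. It follows that $R_t-R(\iota\nu)$ is $d^c_t$-exact, and so is killed by $P$. This means that the part of $\QQ$ without $dt$ is $\delta$.

In a term of $\QQ\nu$ containing $dt$, exactly one edge carries $G$, of type $(-1,-1)$. Each of the other internal edges carries either $-t[\db,G]$, of type $(-1,0)$, or $(1-t)[\partial,G]$, of type $(0,-1)$. So a term of type $(-p,-q)$ has the factor $t^{p-1}(1-t)^{q-1}$, as in (\ref{Nt}). Reality of $\QQ$ gives $\overline N_{p,q}=-N_{q,p}$. The equation $(d_t+\QQ)^2=0$ gives $[\delta,N(t)]=0$, and we separate the types. Finally, (\ref{mc}) is the equation $\mathcal F=0$. \hfill$\Box$

\section{The $\partial\db$-algebra of a variety}\label{var}

\subsection{Formal $\delta$-currents}\label{pair}

Let $X$ be a compact K\"ahler manifold, and $D=\cup D_j$ a simple normal crossing divisor. Put $D_J=\cap_{j\in J}D_j$, $D_\emptyset=X$, and let $\jmath:U=X-D\hookrightarrow X$ be the embedding. We use local coordinates $(z_j,w)$ in which $z_j$ is an equation of $D_j$, and write $\ell_j=\log|z_j|^2$, $\theta_j=dz_j/z_j$.

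Let $\cE\subset\jmath_*\cA_U$ be the sheaf of algebras generated locally by the smooth forms on $X$ and the $\ell_j,\theta_j,\overline\theta_j$. We use the following theorem of Burgos \cite{B}:
\begin{equation}\label{burgos}
\text{$(\cE^{p,*},\db)$ is a resolution of $\Omega^p_X(\log D)$.}
\end{equation}
Let $\cE_J$ be the same sheaf for $D_J$, with the divisor cut out by the other components. Let $\cI_j\subset\cE$ be the ideal generated by the smooth functions vanishing on $D_j$. Near $D_j$ it is generated by $z_j,\overline z_j$. It is stable under $\partial$ and $\db$, since $dz_j=z_j\theta_j$. Put $\cI_J=\sum_{j\in J}\cI_j$.

\begin{lemma}\label{loc}
In local coordinates, restriction of the smooth coefficients to $D_J$ is an isomorphism
$\cE/\cI_J\cong\cE_J[\ell_j,\theta_j,\overline\theta_j\,;\,j\in J]$,
where on the right the variables are adjoined freely.
\end{lemma}

\pf The sheaf $\cE$ is free over its part of degree zero, on the monomials in $\theta_j,\overline\theta_j,dw,d\overline w$. So it suffices to consider functions. Write a function as $\sum_{\bf b}f_{\bf b}\ell^{\bf b}$, where ${\bf b}\in\mathbb N^J$ and the $f_{\bf b}$ involve only the other logarithms. Suppose it vanishes on $U$. Approach a point $x\in D_J$ lying on no other component along the path $z_j=\exp(-\lambda_ju)$, with $\lambda_j>0$ and $u\to\infty$. The polynomial $\sum f_{\bf b}(x)(-2\lambda u)^{\bf b}$ in $u$ tends to zero for every $\lambda$. Hence all $f_{\bf b}(x)=0$, and the restriction is well defined.

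The pull back by the coordinate projection to $D_J$ is a section of it. A smooth function differs from the pull back of its restriction by an element of $\cI_J$. So the kernel is $\cI_J$. \hfill$\Box$

\vskip 2mm
We adjoin to $\cE$ real variables $c_j$ of tridegree $(1,1,0)$ and $e_j$ of tridegree $(1,1,-1)$:
$$
\cB=\cE[c_j,e_j]\big/(\cI_jc_j,\ \cI_je_j),\qquad B=\Gamma(X,\cB).
$$
The even variable $c_j$ stands for the $\delta$-current of $D_j$, but products such as $c_j^2$ and $\ell_jc_j$ are allowed.

Let $\res_j$ be the contraction with $z_j\,\partial/\partial z_j$. Modulo $\cI_j$ it does not depend on the coordinates. Extend $\partial,\db$ from $\cE$ by letting them kill $c_j$ and $e_j$. The three differentials of $\cB$ are the derivations
$$
\partial-2\pi i\sum_j c_j\,\overline{\res}_j,\qquad \db+2\pi i\sum_j c_j\res_j,\qquad \gamma=\sum_j c_j\frac{\partial}{\partial e_j}.
$$
From now on $\partial,\db$ denote the first two. They act as usual on smooth forms, and
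\begin{equation}\label{V}
\partial\ell_j=\theta_j,\quad\db\ell_j=\overline\theta_j,\quad\db\theta_j=-\partial\overline\theta_j=2\pi i\,c_j,\quad\gamma e_j=c_j.
\end{equation}
All other values on these five generators are zero. Checking on generators, we see that the three derivations anticommute and have square zero.

Let $f:(X',D')\to(X,D)$ be a holomorphic map with $f(U')\subset U$, and $f^*D_j=\sum m_{jk}D'_k$. Extend the pull back of forms by $f^*c_j=\sum m_{jk}c'_k$ and $f^*e_j=\sum m_{jk}e'_k$. This respects the relations, since $f^*\cI_j\subset\cI'_k$ when $m_{jk}>0$. It respects (\ref{V}), since $f^*\ell_j-\sum m_{jk}\ell'_k$ is smooth. So $B$ is a functor of the pair.

Write $\cB=\oplus_Ie_I\cB_I$, where $e_I=\prod_{j\in I}e_j$ and $\cB_I=\oplus_{\bf k}\,c^{\bf k}\,\cE/\cI_{I\cup\,{\rm supp}\,{\bf k}}$.

\begin{proposition}\label{dolb}
The inclusion $\cA_{D_I}\subset\cB_I$ is a $\db$-quasiisomorphism. Therefore $B$ is a $\partial\db$-algebra, with $E=\oplus_Ie_IH^*(D_I)$.
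\end{proposition}

\pf We work in a stalk. Filter $\cB_I$ by the degree in the $c_j$. This filtration is finite in each bidegree, and the induced differential on the quotients is the original $\db$. The complex $\C[\ell_j,\overline\theta_j]$ has cohomology $\C$. So Lemma \ref{loc}, and (\ref{burgos}) for the strata, show that $\cB_I$ is quasiisomorphic to its subcomplex
$$
\bigoplus_{\bf k}c^{\bf k}\,\Omega^*_X(\log D)\otimes\cO_{D_{I\cup\,{\rm supp}\,{\bf k}}},\qquad\text{with the differential }2\pi i\sum c_j\res_j.
$$
Decompose $\cO_{D_I}=\oplus_K\cO^K$, where $K\cap I=\emptyset$, and $\cO^K$ consists of the series divisible by $z_j$ for $j\in K$ and independent of $z_j$ for $j\notin K$. The subcomplex becomes
$$
\bigoplus_K\ \cO^K[dw,\ \theta_j\,;\,j\in K]\ \otimes\ \bigotimes_{j\notin K}\C[\theta_j,c_j].
$$
The differential is zero on the first factor. Each $\C[\theta_j,c_j]$, with $\theta_j\mapsto2\pi ic_j$, has cohomology $\C$. So the cohomology is $\oplus_K\cO^K[dw,\theta_j;j\in K]=\Omega^*_{D_I}$. This proves the first claim.

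The sheaves are fine, so it holds for global sections as well. By Lemma \ref{free}, $B$ is the sum of $\oplus e_I\cA(D_I)$ and a free bicomplex. \hfill$\Box$

\vskip 2mm
{\bf Example}. For a curve, $E$ has one generator $e_s$ for each puncture $s$. A bivalent vertex turns it into $c_s$, and the next edge produces a Green function with a singularity at $s$. This accounts for the Green functions on external edges in \cite{G1}.

\subsection{Singular varieties and the standard diagram}\label{sing}

A {\it presentation} of a pointed variety $(Y,a)$ consists of a simplicial pair $(X_\bullet,D_\bullet)$ as above with the $X_k$ projective, a proper hypercovering $X_\bullet-D_\bullet\to Y$, and a lift of $a$ to $X_0-D_0$. Presentations exist, any two are dominated by a third, and every morphism of pointed varieties lifts to suitable presentations \cite[III, 6.2, 8.2]{D}.

Let $\Omega(\Delta^k)$ be the real polynomial forms on the simplex, and $\Omega_\circ(\Delta^k)$ those vanishing on the boundary. For a cosimplicial space $V^\bullet$, the Thom--Whitney space $\Th V^\bullet$ consists of the families $x_k\in\Omega(\Delta^k)\otimes V^k$ compatible with the face maps \cite{N}. Choose linear operators extending forms from $\partial\Delta^k$ to $\Delta^k$. The restriction of $x_k$ to $\partial\Delta^k$ is prescribed by $x_{k-1}$. Subtracting its extension from $x_k$ gives an isomorphism, natural in $V^\bullet$:
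\begin{equation}\label{th}
\Th V^\bullet\cong\prod_k\Omega_\circ(\Delta^k)\otimes V^k.
\end{equation}

Apply this to $B^k=B(X_k,D_k)$, in each tridegree. We add the degree of a form on $\Delta^k$ to $r$, and its differential to $\gamma$. Then (\ref{th}) is an isomorphism of real bicomplexes. So Green data on the $B^k$ give one on $\Th B^\bullet$.

We define $A$ as the kernel of the evaluation at the base point on $\Th B^\bullet$. For $Y=X-D$ we may use $B$ in place of $\Th B^\bullet$. In both cases $A$ is a $\partial\db$-algebra.

\begin{proposition}\label{std}
The diagram $(A,W,F)$ is equivalent to the standard diagram of $(Y,a)$.
\end{proposition}

\pf Recall the standard diagram from \cite{N}. One starts from Deligne's diagram of sheaves
\begin{equation}\label{del}
(\jmath_*\cA_{U,\R},\tau)\otimes\C\longleftarrow(\Omega^*_X(\log D),\tau)\longrightarrow(\Omega^*_X(\log D),W',F).
\end{equation}
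Here $\tau$ is the canonical filtration, $W'$ counts the poles, and both arrows are filtered quasiisomorphisms \cite[II, 3.1.8]{D}. One applies the multiplicative derived functor of global sections, then $\Th$, where $W'_m$ is the sum of the $\Omega^s(\Delta^k)\otimes W'_{m+s}$, and then the d\'ecalage. All three preserve equivalences. The sheaves $F^pW'_m\cB$ are fine, so these operations turn $(\cB,W',F)$ into a diagram equivalent to (\ref{filt}). It suffices therefore to join (\ref{del}) to $(\cB,W',F)$ naturally in the pair.

Define a map of $\cO_X$-algebras
$$
\kappa=\exp\Bigl(-2\pi i\sum e_j\res_j\Bigr):\ \Omega^*_X(\log D)\longrightarrow\cB .
$$
It is the identity on holomorphic forms, and $\kappa(\theta_j)=\theta_j-2\pi i\,e_j$. So it is natural in the pair and preserves $W'$ and $F$. By (\ref{V}) it takes $d$ to $d+\gamma$. On $\gr^{W'}_m\gr^p_F$ it is, up to non-zero constants, the residue isomorphism onto $\oplus_{|I|=m}\Omega^{p-m}_{D_I}$ followed by the inclusions into $(\cB_I^{p-m,*},\db)$. By Proposition \ref{dolb} it is a bifiltered quasiisomorphism.

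The restriction $\cB\to\jmath_*\cA_U$ is real, and its composition with $\kappa$ is the usual inclusion. So it is a quasiisomorphism too. Consider the diagram
$$
(\cB_\R,\tau)\otimes\C\stackrel{\kappa}{\longleftarrow}(\Omega^*_X(\log D),\tau)\longrightarrow(\Omega^*_X(\log D),W',F).
$$
It maps to (\ref{del}) by $({\rm restriction},1,1)$. It maps to $(\cB,W',F)$ by $(1,\kappa,\kappa)$, since $\tau_m\cB\subset W'_m\cB$. Both maps are equivalences; for the identity $(\cB,\tau)\to(\cB,W')$ this follows by composing it with $\kappa$. They respect the evaluation at the base point. \hfill$\Box$

\subsection{Convergence: Proof of Theorem \ref{main}(iii)}

In Steps 1--4 we fix a pair $(X,D)$. Let $\cB(K)$ be the sheaf $\cB$ of the stratum $D_K$. Let $V_j$ be the space with the basis $\ell_j,\theta_j,\overline\theta_j,c_j,e_j$ and the differentials (\ref{V}). As a bicomplex it is the sum of $\C e_j$ and a free bicomplex $V'_j$. Put $V_K=\otimes_{j\in K}V_j$.

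\vskip 2mm
{\it Step 1 -- tame elements}. By Lemma \ref{loc}, locally along $D_j$,
\begin{equation}\label{symb}
\cB/\cI_j\cB=\Sym(V_j)\otimes\cB(j).
\end{equation}
Call a section of $\cB$ {\it tame} if for every $j$ its image in (\ref{symb}) has degree at most one in $V_j$. A change of coordinates adds smooth forms to $\ell_j,\theta_j,\overline\theta_j$. So tameness and the term of degree one do not depend on the coordinates.

Let $C(K)$ be the space of tame global sections of $\cB(K)$, and $C=C(\emptyset)$. The terms of degree one give maps $\sigma_j:C\to V_j\otimes C(j)$, and their iterates $\sigma_K:C\to V_K\otimes C(K)$. Let $C'(K)\subset C(K)$ consist of the elements involving no $e_j$. Let $C^0(K)\subset C'(K)$ consist of those killed by all $\sigma_j$. Then $C=\oplus_Ke_KC'(K)$.

In a stalk, the coordinate projection onto $D_j$ splits the quotient map (\ref{symb}), compatibly with the differentials. Grade the stalk by the degree in $V_j$, placing $\cI_j\cB$ in degree zero. The splittings for different $j$ commute, so we get a multigrading. The complexes $\Sym^mV_j$ for $m\geq2$, and $\Sym^mV'_j$ for $m\geq1$, are $\db$-acyclic. All our sheaves are fine. Together with Proposition \ref{dolb}, this shows that the inclusions
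\begin{equation}\label{incl}
C\subset B,\qquad\cA(D_K)\subset C^0(K)\subset C'(K)
\end{equation}
are $\db$-quasiisomorphisms.

\vskip 2mm
{\it Step 2 -- tame elements are currents}. Take a germ in $C'(K)$. Split each of its smooth coefficients, for each $j$, into a part independent of $z_j$ and a part in the ideal $(z_j,\overline z_j)$. The resulting terms are homogeneous for the multigrading, and those of degree at least two in some $V_j$ sum to zero. Each remaining term is the product of a smooth form and one factor for each $j\notin K$. This factor is one of $1,\ell_j,\theta_j,\overline\theta_j,c_j$, or else it is $z_j$ or $\overline z_j$ times a monomial in $\ell_j,\theta_j,\overline\theta_j$.

Read $c_j$ as the $\delta$-current at $z_j=0$. The other factors are locally integrable in $z_j$. Their differentials as currents agree with the formal ones, by the Stokes and Poincar\'e--Lelong formulas in one variable. So $C'(K)$ is a bicomplex of currents on $D_K$, each a sum of integrable forms on strata. The harmonic projection of such a current is given by absolutely convergent integrals.

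\vskip 2mm
{\it Step 3 -- the Green datum}. Choose free complements for the inclusions (\ref{incl}), by Lemma \ref{free}. For the last two inclusions, subtract harmonic forms from the generators so that the complements are killed by the harmonic projection. We get a Green datum $(\iota_K,P_K,G_K)$ on $C^0(K)$ in which $P_K$ is the harmonic projection. We also get a retraction of bicomplexes $\varrho_K:C(K)\to C'(K)\to C^0(K)$, where the first arrow sets the $e_j$ to zero and the second preserves the harmonic projection. The map
\begin{equation}\label{dec}
C\longrightarrow\bigoplus_KV_K\otimes C^0(K),\qquad x\longmapsto\bigl((1\otimes\varrho_K)\sigma_Kx\bigr)_K
\end{equation}
is an isomorphism of real bicomplexes. Indeed, filter $C$ by the subspaces $\cap_{|K|>m}{\rm Ker}\,\sigma_K$. The maps $\sigma_K$ identify the $m$-th quotient with $\oplus_{|K|=m}V_K\otimes C^0(K)$. This holds on stalks by the multigrading, and globally since the sheaves are fine. By construction, (\ref{dec}) and its analogue for $C(j)$ turn $\sigma_j$ into the projection to the summands with $j\in K$.

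Let $\Pi_j$ be the projection of $V_j$ onto $\C e_j$, and $G_j$ the Green operator of $V'_j$, extended by zero to $e_j$. On the summand of (\ref{dec}) with $K=\{j_1<\dots<j_m\}$ put
\begin{equation}\label{GK}
G=G_{j_1}+\Pi_{j_1}G_{j_2}+\dots+\Pi_{j_1}\cdots\Pi_{j_{m-1}}G_{j_m}+\Pi G_K,\qquad\Pi=\Pi_{j_1}\cdots\Pi_{j_m}.
\end{equation}
The sum for $[\db,[\partial,G]]$ telescopes to $1-\Pi\,\iota_KP_K$. So we have a Green datum on $C$, in which $P$ is the harmonic projection on each summand $e_KC'(K)$. Extend it to $B$ using the free complement.

\vskip 2mm
{\it Step 4 -- a subalgebra of tame elements}. Let $\hh_j$ be the operator $\hh$ built from $G_j$. Consider the odd element
$$
\eta_j=e_j-\hh_jc_j=e_j-\frac1{2\pi i}\Bigl((1-t)\theta_j-t\,\overline\theta_j-\ell_j\,dt\Bigr)\in\Omega_t\otimes V_j.
$$
By (\ref{V}), $(\dd+\gamma)\eta_j=0$ and $\hh_j\eta_j=0$. Let $T\subset\Omega_t\otimes B$ consist of the elements whose image in (\ref{symb}) has, for each $j$, the form $x+\eta_jy$ with $x,y\in\Omega_t\otimes\cB(j)$. Since $\eta_j^2=0$, it is a subalgebra. It is stable under $\dd+\gamma$ and lies in $\Omega_t\otimes C$.

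It is also stable under pull backs. Indeed, a section of (\ref{symb}) is determined by its restrictions to the open strata in $D_j$. So membership in $T$ means that on each open stratum of $D_K$ the image modulo $\cI_K$ is a polynomial in the $\eta_j$, $j\in K$, with smooth coefficients. This condition is preserved, since $f^*\eta_j-\sum m_{jk}\eta'_k$ is smooth.

The element $\eta_j$ is part of an $\Omega_t$-basis of $\Omega_t\otimes V_j$. So in terms of (\ref{dec}), with $\eta_K=\prod_{j\in K}\eta_j$,
$$
T=\bigoplus_K\eta_K\,\Omega_t\otimes C^0(K).\qquad\text{Put}\quad T_0=\bigoplus_Ke_K\,\Omega_t\otimes C^0(K).
$$
These formulas and (\ref{GK}) give the following:

(a) $\hh T\subset T_0$, \ $\dd T_0\subset T_0$, \ and $\Omega_t\otimes\iota E\subset T_0$.

(b) $\Pi:T\to T_0$ is bijective, and its inverse does not increase $p+q$.

\vskip 2mm
{\it Step 5 -- the recursion stays in $T$}. For a presentation, use the datum of Step 3 on each $B^k$. Define $C,T,T_0,\Pi$ factor by factor in (\ref{th}), keeping the elements of bounded degree in $t$. By naturality of (\ref{th}), $T$ consists of such elements of the Thom--Whitney algebra of the algebras of Step 4. So it is again a subalgebra stable under $\dd+\gamma$. Properties (a) and (b) persist, since $\Pi^{-1}$ raises the degree in $t$ by at most $p$.

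For $x\in T$, (\ref{hom}) and (a) give
$$
(1+\hh\gamma)x=\hh(\dd+\gamma)x+\dd\hh x+\iota Px\ \in\ T_0.
$$
So $(1+\hh\gamma)\Pi^{-1}=1+\Pi\hh\gamma\Pi^{-1}$ on $T_0$. The second term lowers $p+q$ by (b). Thus $1+\hh\gamma$ maps $T$ bijectively onto $T_0$. It fixes $\Omega_t\cdot1$, so the same is true modulo $\Omega_t\cdot1$, that is, in the augmentation ideal. Now write (\ref{rec}) as
$$
(1+\hh\gamma)\Theta=\iota\nu-\tfrac12\hh[\Theta,\Theta].
$$
By (a) and induction on the length, $\Theta$ takes values in $T$. Therefore $R(\Theta)$ takes values in $T+\dd T\subset\Omega_t\otimes C$. The Hodge correlators are coefficients of the harmonic projection of $R(\Theta)$, and Step 2 applies. Theorem \ref{main}(iii) follows. \hfill$\Box$

\section{The mixed Hodge structure given by Hodge correlators}

\subsection{Proof of Theorem \ref{main}(ii)}

\begin{lemma}\label{hoeq}
Let $\cK_1,\cK_2$ be DG algebras with real structures and filtrations $W,F$. Let $\rho:\cK_1\to\Omega_t\otimes\cK_2$ be a real map of DG algebras preserving $W$. Suppose that its value $\rho_0$ at $t=0$ is a quasiisomorphism on all $W_m$ and $F^pW_m$. Then $\cK_1$ and $\cK_2$ are equivalent.
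\end{lemma}

\pf Evaluation at $t=1/2$ is real. Consider the diagram $\cK_2\leftarrow\Omega_t\otimes\cK_2\to\cK_2$ given by the evaluations at $1/2$ and $0$. Then $\cK_1$ maps to it by $(\rho_{1/2},\rho,\rho_0)$, and $\cK_2$ maps to it by constants. Both maps are equivalences. \hfill$\Box$

\vskip 2mm
Let $M=\Sym^{>0}(\cL[-1])$, and let $\mu\in M\ho L$ be the inclusion of the generators. The differential of $M$ is defined by $(d_M+\delta)\mu+\frac12[\mu,\mu]=0$. The map $M\to E$ sending $\mu$ to $\nu$ is the bar-cobar resolution. It is a quasiisomorphism \cite[11.3]{LV}, and it preserves types.

A derivation of $L$ acts on $M$ by duality, so that $\mu$ is invariant. Since the weights of $M$ are non-negative, $M$ is a union of finite dimensional Hodge substructures stable under the $N_{p,q}$. So $M^N$ is defined. By Proposition \ref{std}, Theorem \ref{main}(ii) is a special case of the following.

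\begin{theorem}\label{alg}
For any $\partial\db$-algebra $A$ and any Green datum, $M^N$ is equivalent to $(A,W,F)$.
\end{theorem}

\pf Let $\rho:\Omega_t\otimes M\to\Omega_t\otimes A$ be the map of $\Omega_t$-algebras sending $\mu$ to $\Theta$. It is real. Since $\mu$ is invariant, equation (\ref{mc}) says precisely that $\rho$ takes the differential $d_t+dt\,N(t)+d_M$ to $\dd+\gamma$. So $\rho$ restricts to a real map of DG algebras $M^N\to\Omega_t\otimes A$.

The difference $\Theta-\iota\nu$ strictly lowers $p+q$. So for $x\in M$ of weight $m$, the element $\rho(x)$ is the sum of an element of $\Omega_t\otimes A_{<m}$ and a $d$-closed element of $A_m$ representing the image of $x$ in $E$. Thus $\rho$ preserves $W$. Since $h_0$ preserves $p$, the map $\rho_0$ preserves $F$.

Evaluation at $t=0$ identifies $M^N$ with $M$ as a bifiltered complex. By (\ref{filt}) and (\ref{strict}), there is a surjection of complexes $F^pW_mA/F^pW_{m-1}A\to F^pE_m$. Its kernel is the cone of the isomorphism
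$$
d:F^pA_{m-1}/{\rm Ker}\,d\longrightarrow dF^pA_{m-1}.
$$
So it is a quasiisomorphism. Its composition with $\rho_0$ is the quasiisomorphism $F^pM_m\to F^pE_m$. As $W_{-1}=0$, induction on $m$ shows that $\rho_0$ is a quasiisomorphism on all $F^pW_m$, including $W_m=F^0W_m$. Now apply Lemma \ref{hoeq}. \hfill$\Box$

\subsection{Proof of Theorem \ref{comp}}

By Theorem \ref{main}(ii) it suffices to prove the next proposition. Its second half is a strictification argument, in the spirit of the one in \cite{P}.

\begin{proposition}\label{iff}
Let $N$, $N'$ be any collections of derivations of $M$, $M'$ as in Section \ref{tw}, of degree zero and commuting with the differentials. Then $M^N$ and $M'^{N'}$ are equivalent if and only if there is a real, type preserving quasiisomorphism $\phi:M\to M'$ such that every $N'_{p,q}\phi-\phi N_{p,q}$ is a coboundary in the complex of derivations along $\phi$.
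\end{proposition}

\pf Suppose $N'_{p,q}\phi-\phi N_{p,q}=d_{M'}\beta_{p,q}+\beta_{p,q}d_M$. We may take $\beta_{p,q}$ of type $(-p,-q)$, with $\overline\beta_{p,q}=-\beta_{q,p}$. Form $\beta(t)$ as in (\ref{Nt}). Then $\phi+dt\,\beta(t)$ is a real map of $\Omega_t$-algebras, which takes $d_t+dt\,N(t)+d_M$ to $d_t+dt\,N'(t)+d_{M'}$. With the latter differential, $\Omega_t\otimes M'=\Omega_t\otimes M'^{N'}$. So we get a map $M^N\to\Omega_t\otimes M'^{N'}$ whose value at $t=0$ is $\phi$. Lemma \ref{hoeq} applies.

For the converse, let $\cO$ be the algebra of functions on the Tannakian group of real MHS, for the forgetful fibre functor. Left translations make it a union of MHS. Given a diagram $\cK$, let $\Psi(\cK)$ be the homotopy limit of
$$
W_0(\cK_\R\otimes\cO)\to W_0(\cK_\R\otimes\cO)_\C\leftarrow W_0(\cK'\otimes\cO)\to W_0(\cK_F\otimes\cO)\leftarrow F^0W_0(\cK_F\otimes\cO),
$$
formed with polynomial forms on two intervals. It is a real DG algebra. Right translations make it a DG algebra in unions of MHS. Splitting the filtrations of $\cO$, we see that $\Psi$ takes equivalences to quasiisomorphisms.

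For an MHS $V$, the map $W_0V_\R\oplus F^0W_0V_\C\to W_0V_\C$ has kernel ${\rm Hom}(\R(0),V)$ and cokernel ${\rm Ext}^1(\R(0),V)$ \cite{Be}. For $V\otimes\cO$ these are $V$ and $0$. So the coaction $M^N\to\Psi(M^N)$ is a quasiisomorphism, and likewise for $M'$. If $M^N$ and $M'^{N'}$ are equivalent, they are thus joined by quasiisomorphisms of DG algebras in unions of MHS. Applying $\gr^W$, we join $(M,N)$ and $(M',N')$ by real, type preserving quasiisomorphisms commuting with the $N_{p,q}$.

Call a term $Z$ of this chain {\it good} if there is a map $\phi:M\to Z$ as in the statement. The first term is good. Given an arrow $Z_1\to Z_2$, if $Z_1$ is good then so is $Z_2$. Suppose $Z_2$ is good. The algebra $Z=Z_1\times_{Z_2}Z_2[s,ds]$ maps onto both $Z_1$ and $Z_2$ by quasiisomorphisms commuting with the $N_{p,q}$. The algebra $M$ is cofibrant. So $\phi$ lifts to $Z$, and $\Der(M,Z)\to\Der(M,Z_2)$ is a quasiisomorphism. Hence $Z$ is good, and so is $Z_1$. It follows that $M'$ is good. \hfill$\Box$

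\subsection{Compact K\"ahler manifolds: Proof of Theorem \ref{gon}}

Here $A$ is the kernel of the evaluation ${\rm ev}_a:\cA(X)\to\C$. Let $G$ and $\hh$ be the metric operators on $\cA(X)$. Then those of $A$ are $(1-{\rm ev}_a)G$ and $(1-{\rm ev}_a)\hh$. The generators $H_j=H_j(X)$ of $L$ have degree $1-j$.

Let $g(x,y)$ be the Schwartz kernel of $G$, so that $G\varphi(x)=\int_yg(x,y)\wedge\varphi(y)$. It is an $(n-1,n-1)$-current. It is symmetric, since $\int G\varphi\wedge\psi=\int\varphi\wedge G\psi$. The kernels of $[\partial,G]$ and $[\db,G]$ are $\partial g$ and $\db g$. These three operators are pseudodifferential of order at most $-1$. So their kernels are smooth off the diagonal, and are $O({\rm dist}^{1-2n})$. Put
$$
g_a(x,y)=g(x,y)-g(a,y)-g(x,a).
$$
By (\ref{geq}), $\db\partial g_a$ is the $\delta$-current of the diagonal minus the kernel of the harmonic projector, in which the volume form is replaced by $\delta_a$. So $2\pi i\,g_a$ is a Green current $G_a$ in the sense of \cite[2.2]{G2}. By \cite[Theorem 1.1]{G2} the class of $\GG^*$ does not depend on the choice of the harmonic forms and the Green current. We use this one.

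\vskip 2mm
{\it Step 1 -- the two sums over trees}. Recall the definition of $\GG^*$ from \cite[1.2, 2.1, 2.3]{G2}. Take a plane trivalent tree with $k\geq1$ internal edges. Multiply the harmonic forms on its external edges by
$$
\xi(G_1,\dots,G_k)=\frac1k\sum_{s=1}^k(-1)^{s-1}G_s\prod_{s'\neq s}(\partial-\db)G_{s'},
$$
where $G_s$ is the copy of $G_a$ on the $s$-th internal edge, and integrate over the internal vertices. All edges are counted as odd, and their order is fixed by the orientation of the plane tree. Passing from cyclic words to derivations singles out one external edge, the root. So $\GG^*\nu$ is the sum over rooted plane trees with $\nu$ at the leaves, paired with harmonic forms at the root.

On the other hand, in the enveloping algebra (\ref{rec}) reads $\Theta=\nu-(1-{\rm ev}_a)\hh(\Theta\Theta)$. The kernel of $(1-{\rm ev}_a)\hh$ is the odd form
$$
\mathbf k=d^c_t\widetilde g-dt\,\widetilde g,\qquad\widetilde g(x,y)=g(x,y)-g(a,y),
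$$
where $x$ is the vertex closer to the root. So a rooted plane tree contributes $(-1)^k$ times the integral of the product of the odd factors $\mathbf k$ and $\nu$ on its edges. They are taken in the order in which the edges are first met on going around the tree. The integral converges absolutely, as one sees by integrating from the leaves to the root.

Attaching two new leaves to an edge inserts two consecutive factors in this order. This is also the rule which determines the orientation of a plane tree \cite[5.2]{G2}. So the two orders differ by a sign depending only on $k$. The $dt$-part of $\mathbf k_1\cdots\mathbf k_k$ is
$$
-dt\sum_{s=1}^k(-1)^{s-1}\widetilde g_s\prod_{s'\neq s}d^c_t\widetilde g_{s'}.
$$
The sum of the $N_{p,q}$ with $p+q=k+1$ is obtained by replacing $d^c_t$ by $\partial-\db$. Thus it is given by the same formula as $\pm k(2\pi i)^{-k}\GG^*$, with two differences. It has $\widetilde g$ in place of $g_a$, and the volume form is allowed at the leaves.

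\vskip 2mm
{\it Step 2 -- the generators $H_j$ with $j\leq2n-2$}. Here the root carries a form of degree $2n-j\geq2$. The integrand has the top degree only if the forms $\alpha$ on all external edges satisfy $\sum(\deg\alpha-1)=2n-2$. So the sum over the leaves is at most $2n-3$. This excludes the volume form.

Expand each $g_a$ as $\widetilde g-g(x,a)$. Suppose some edge carries $g(x,a)$ or its derivative, and consider the branch above it. If it has $m$ leaves, it has $m-1$ vertices and $m-2$ internal edges. The integrand can have the top degree at these vertices only if
$$
\textstyle\sum\deg\alpha+(m-2)(2n-1)\geq2n(m-1),\quad\text{that is,}\quad\sum(\deg\alpha-1)\geq2n-2,
$$
where the sums are over these $m$ leaves. This is impossible, so all such terms vanish identically. Write $\GG_{p,q}$ for the multiple of $\GG^*_{p,q}$ in Theorem \ref{gon}. We have shown that $N_{p,q}=\GG_{p,q}$ on $H_j$ for $j\leq2n-2$.

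\vskip 2mm
{\it Step 3 -- the fundamental class}. Write $\Theta=\nu-\hh R+b$, with $b={\rm ev}_a\hh R\in\Omega_t\ho L$. Since $b$ has degree one and $L$ lies in degrees $\leq0$, we have $b=dt\,b_0$, where $b_0$ is a Lie series in $H_1$. By (\ref{metric}), $\hh^2=0$ and $\hh$ kills harmonic forms. It is self-adjoint up to sign for the pairing $\int_X$. So its image is orthogonal to itself and to the harmonic forms. Therefore
$$
\QQ v=-\tfrac12\int_X[\Theta,\Theta]=S-[b,v].
$$
Let $x_s$ be a basis of $H_1$. By the Jacobi identity, $N_{p,q}v=\sum[x_s,w_s]$ for some $w_s\in L$. By Poincar\'e duality, $S=\sum[x_s,y_s]+S'$, where $y_s$ is a basis of $H_{2n-1}$ and $S'$ involves only $H_2,\dots,H_{2n-2}$.

Let $\beta$ be the derivation of degree $-1$ which sends $y_s$ to $w_s$ and kills the other generators. Then $N_{p,q}-[\delta,\beta]$ kills $v$, and hence $S$. It agrees with $N_{p,q}$ on $H_j$ for $j\leq2n-2$.

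\vskip 2mm
{\it Step 4 -- the generators $H_{2n-1}$}. The derivation $\vartheta=N_{p,q}-[\delta,\beta]-\GG_{p,q}$ kills $S$ and all generators other than the $y_s$. So in the tensor algebra
$$
\textstyle\sum x_s\,\vartheta(y_s)=\sum\vartheta(y_s)\,x_s .
$$
This tensor is invariant under the cyclic shift, and its first letters lie in $H_1$. Hence all its letters lie in $H_1$, which has degree zero. But the tensor has degree $2-2n\neq0$. So it vanishes, and $\vartheta=0$.

This proves the formula in Theorem \ref{gon}. The statement about the MHS follows from Theorem \ref{main}(ii) and Proposition \ref{iff} with $\phi=1$. \hfill$\Box$

\vskip 2mm
Goncharov's class lies in the cohomology of the complex of special derivations. Nothing is lost on passing to all derivations:

\begin{lemma}\label{inj}
Let $n\geq2$. If a special derivation of degree zero equals $[\delta,\beta]$, then $\beta$ can be chosen special.
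\end{lemma}

\pf The element $\beta v$ has degree $-2n$. So it is a sum of brackets, and none of them is $[v,v]$. By the Jacobi identity it lies in $\sum_{j<2n}[H_j,L]$. Since $S$ is non-degenerate, there is a derivation $\zeta$ of degree $-2$ with $\zeta v=0$ and $\zeta S=\beta v$. Replacing $\beta$ by $\beta+[\delta,\zeta]$, we get $\beta v=0$. Then $\beta S=[\delta,\beta]v=0$.

For degree reasons $\beta H_j\subset L_\circ$ if $j\leq2n-2$, and $\beta y_s\equiv u_s\cdot v$ modulo $L_\circ$. Here $u_s$ lies in the tensor algebra of $H_1$, acting by commutators. The part of $\beta S$ linear in $v$ is $\sum x_su_s\cdot v$. Since $v$ generates a free module, all $u_s=0$. So $\beta$ is special. \hfill$\Box$

\vskip 2mm
\noindent{\bf Proof of Corollary \ref{formal}}. The algebra $H^{>0}(X)$ is equivalent to $M$ with $N=0$. So by Theorem \ref{main}(ii) and Proposition \ref{iff}, the equivalence holds if and only if all $N_{p,q}$ are coboundaries in $\Der M$. As $M$ is cofibrant, $\Der M\to\Der(M,E)\cong\Der L$ is a quasiisomorphism. By Theorem \ref{gon} and Lemma \ref{inj}, the condition therefore says that $\GG^*$ is the coboundary of a special derivation. Special derivations form the complex dual to the one whose cohomology is the source of ${\rm Cor}^*_{\mathcal H,a}$ \cite[Proposition 1.3]{G2}. So this means that ${\rm Cor}^*_{\mathcal H,a}=0$. \hfill$\Box$

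\subsection{Proof of Theorem \ref{iter}}

Restrict $\Theta$ to $Y=X-D$. This kills the $c_j$ and $e_j$. The form $\Theta_0$ in the theorem is its value at $t=0$. Iterated integration, with its standard signs, is a real chain map from the bar complex of ${\rm Ker}\,{\rm ev}_a\subset\cA(Y)$ to the cochains of the loop space \cite{C}. Equation (\ref{mc}) says that $\sum_k[\Theta|\dots|\Theta]$ is a cocycle in this bar complex, with coefficients in $(\Omega_t\ho\widehat UL,\ d_t+\delta+dt\,N(t))$.

Integrating over $Z$, we get a cocycle $I_t+dt\,J_t$ in the coefficient complex. Thus
$$
\delta I_t=0,\qquad \frac{d}{dt}I_t+N(t)I_t=\delta J_t.
$$
So the classes of the $I_t$ form a flat section, and $I_1=\Hol\,I_0$ in cohomology. We have $I_0=I(Z)$. Since $\Theta$ is real, $I_1=\overline{I_0}$. \hfill$\Box$

\section{Functoriality of the classes $[N_{p,q}]$}

A morphism $f:A\to A'$ of $\partial\db$-algebras is a real algebra map preserving the tridegree and the three differentials. It induces a map of DG Lie algebras $f_*:L'\to L$, with $f_*\nu'=f\nu$.

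\begin{theorem}\label{fun}
For arbitrary Green data on $A$ and $A'$, the difference $N_{p,q}f_*-f_*N'_{p,q}$ is a coboundary in the complex of derivations $L'\to L$ along $f_*$.
\end{theorem}

\pf Evaluation on $\nu'$ identifies this complex, up to a shift, with $E'\ho L$ equipped with the differential $\gamma+\delta+\ad(f\nu)$.

Suppose first that $f$ commutes with $\iota$, $P$ and $G$. Then $f\Theta$ and $f_*\Theta'$ solve the same recursion, so they are equal. Hence $N_{p,q}f_*=f_*N'_{p,q}$.

In general, let $s$ be a real variable. Give $ds$ the tridegree $(0,0,1)$, and add $d_s$ to $\gamma$. Set
$$
A''=\{(x,y)\in A\times A'[s,ds]\ :\ y(0)=f(x)\}.
$$
There are morphisms $f_0:A''\to A$ and $f_1:A''\to A'$, given by $x$ and $y(1)$. The morphism $u:A\to A''$, $x\mapsto(x,f(x))$, satisfies $f_0u=1$ and $f_1u=f$. Writing $y=(1-s)f(x)+sx'+y_\circ$ gives an isomorphism of real bicomplexes
$$
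A''=A\oplus A'\oplus\bigl(\Omega_\circ(\Delta^1)\otimes A'\bigr).
$$
Give $A''$ the direct sum of the Green data. Then $f_0$ and $f_1$ commute with the Green data. So $f_{0*}$ and $f_{1*}$ commute with the $N_{p,q}$.

The derivation $u_*N''_{p,q}$ along $u_*$ is closed. It gives a cocycle in $E''\ho L$. Let $z$ be its image in $E'[s,ds]\ho L$. Then $z$ is closed for $d_s+\gamma+\delta+\ad(f\nu)$. By the first case,
$$
z|_{s=0}=N_{p,q}f_*\nu',\qquad z|_{s=1}=f_*N'_{p,q}\nu'.
$$
The integral of $z$ over $0\leq s\leq1$ is the required homotopy. \hfill$\Box$

\vskip 2mm
\noindent{\bf Proof of Theorem \ref{main}(i)}. The first claim is part of Proposition \ref{MC}. Independence of the Green datum is Theorem \ref{fun} for $f=1$. A morphism of presentations induces a morphism of $\partial\db$-algebras by Section \ref{pair}, so Theorem \ref{fun} gives functoriality. In particular, a morphism between two presentations of one variety induces a quasiisomorphism of the algebras $E$, whose cohomology is $\gr^WH^*(Y,a)$, and it matches the classes $[N_{p,q}]$. \hfill$\Box$

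\end{document}
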